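\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

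\title{Strongly Positive Curvature on the Cayley Plane and Other Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric has strongly positive curvature if its curvature operator becomes positive definite after adding a 4-form. Bettiol and Mendes found such a metric on every simply connected positively curved homogeneous space except the Cayley plane and the octonionic flag manifold, where no homogeneous one exists. We construct inhomogeneous metrics of strongly positive curvature on both. We also show that all positively curved Eschenburg and Bazaikin spaces, and all homotopy 7-spheres, admit strongly positive curvature.
\end{abstract}
\maketitle

\section{Introduction}

Positive sectional curvature is hard to verify, because it asks for a quadratic form on $\Lambda^2T_xM$ to be positive on the non-linear set of decomposable vectors. Thorpe \cite{Th} observed that one may add any 4-form to the curvature operator without changing the sectional curvature. If the sum can be made positive definite, the metric is said to have \emph{strongly positive curvature}. In dimension at most 4 this is equivalent to $\sec>0$, but in higher dimensions it is a stronger condition on the metric. It was used by P\"uttmann \cite{Pu} to compute pinching constants, and by Grove, Verdiani and Ziller \cite{GVZ} to prove that their metric on the 7-manifold $P_2$ is positively curved.

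A systematic study was begun by Bettiol and Mendes \cite{BM1,BM2}. They proved that the condition is preserved by Riemannian submersions and Cheeger deformations. They also proved that every simply connected homogeneous space with $\sec>0$ has a homogeneous metric of strongly positive curvature, with exactly two exceptions: the Cayley plane $\OP^2=F_4/Spin(9)$ and the Wallach flag manifold $W^{24}=F_4/Spin(8)$. Whether these two manifolds carry any metric of strongly positive curvature was left open there, and to our knowledge has remained so. They were thus the natural candidates for manifolds that separate the two conditions. We show that they do not.

\begin{mthm}\label{ThmCayley}
The manifolds $\OP^2$ and $W^{24}$ admit $Spin(9)$-invariant metrics of strongly positive curvature. Moreover,
\begin{enumerate}
\item the projection $W^{24}\to\OP^2$ is a Riemannian submersion for these metrics;
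\item the metric on $\OP^2$ can be chosen arbitrarily $C^\infty$-close to the symmetric one.
\end{enumerate}
\end{mthm}

The proof follows Yeroshkin's treatment of the orbifold $SU(3)//SU(2)$ in \cite{Y}, which builds on work of Eschenburg \cite{E} and Wilking \cite{W}. There, a Cheeger deformation along a symmetric subgroup confines the zero-curvature planes to a single torus. We apply this idea to the kernel of a quadratic form on $\Lambda^2$, in place of the set of flat planes. After deforming along $Spin(9)$ on the left, the Cayley plane has strongly positive curvature outside a single point. A conformal change then takes care of that point.

The same method applies to the classical inhomogeneous examples. Biquotients are discussed in \cite{BM1}, and we claim no novelty for the cases of the next result that are treated there. We give one argument that covers all parameters and includes orbifolds.

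\begin{mthm}\label{ThmBiq}
Let $\mathcal{O}$ be an Eschenburg orbifold $SU(3)//T$ or a Bazaikin orbifold $SU(5)//(Sp(2)\cdot T)$, where $T$ is a torus of dimension at most 2. Equip it with the metric given by a Cheeger deformation along $U(2)$, respectively $U(4)$. Then $\mathcal{O}$ has strongly positive curvature at every point where it has positive sectional curvature.
\end{mthm}

Until 2026, the known closed simply connected manifolds with $\sec>0$ were the homogeneous spaces, the Eschenburg and Bazaikin spaces (see \cite{Z}), and $P_2$ \cite{D,GVZ}. Combining Theorems \ref{ThmCayley} and \ref{ThmBiq} with \cite{BM1,BM2,GVZ}, we obtain

\begin{mcor}
Every manifold on this list admits a metric of strongly positive curvature.
\end{mcor}

Finally, we consider exotic spheres. By B\"ohm and Wilking \cite{BW}, they never admit a positive curvature operator. On the other hand, He, Liu and Yau \cite{HLY} recently constructed metrics with $\sec>0$ on all homotopy 7-spheres. Their construction was extended in \cite{DHZ,GG} to all \emph{star spheres}, which are two-sided $S^3$-quotients whose definition we recall in Section \ref{SecStar}. We strengthen these results as follows.

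\begin{mthm}\label{ThmStar}
Every star sphere admits a metric of strongly positive curvature. In particular, so does every homotopy 7-sphere, and so does some exotic $n$-sphere for every $n\equiv3\pmod 4$ with $n\geq 11$ and $n\not\equiv255\pmod{256}$.
\end{mthm}

We do not decide whether every manifold with $\sec>0$ admits strongly positive curvature.

\section{Preliminaries}\label{SecPrelim}

We call a quadratic form $q$ on $\Lambda^2T_xM$ a \emph{representative} of the curvature if $q(X\wedge Y)=\sec(X,Y)\,|X\wedge Y|^2$ for all $X,Y$. A 4-form $\omega$ defines a quadratic form on $\Lambda^2$ by polarized values $\omega(X\wedge Y,Z\wedge W)=\omega(X,Y,Z,W)$. The quadratic forms arising in this way are exactly those that vanish on all decomposable vectors, and we simply call them 4-forms. Thus $M$ has strongly positive curvature at $x$ iff some representative is positive definite. If this holds at all points, a partition of unity produces a smooth positive definite representative.

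We say that a subspace $N\subset\Lambda^2V$ is \emph{removable} if some 4-form is positive definite on $N$. We will repeatedly use the following standard fact:
\begin{equation}\label{Finsler}
\text{if $q\geq0$ and $q'$ is positive definite on $\ker q$, then $q+\eps q'>0$ for all small $\eps>0$.}
\end{equation}
It has two consequences. First, as in \cite{BM1}, a representative $q\geq0$ with removable kernel gives strongly positive curvature. Second, removability can be checked in stages: if a 4-form is non-negative on $N$, and its null space in $N$ is removable, then $N$ is removable.

Most of our 4-forms come from the next lemma. Forms of this type appear in the strongly fat bundles of \cite{BM1,BM2}.

\begin{lem}\label{LemComp}
Let $V,W,Z$ be Euclidean spaces, and let $\mu:V\otimes W\to Z$ be linear with $|\mu(v\otimes w)|=|v||w|$. Then there is a 4-form $\omega$ on $V\oplus W$ such that
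\[
\omega(\beta+\gamma)=|\beta|^2-|\mu(\beta)|^2\qquad\text{for all }\beta\in V\otimes W,\ \gamma\in\Lambda^2W.
\]
\end{lem}

\begin{proof}
The expression $\langle v,v'\rangle\langle w,w'\rangle-\langle\mu(v\otimes w),\mu(v'\otimes w')\rangle$ vanishes when $v=v'$ and when $w=w'$. It is therefore an element of $\Lambda^2V^*\otimes\Lambda^2W^*$, and so there is a 4-form $\omega$ of this type for which it equals $\omega(v,w,v',w')$. Such a form pairs $\Lambda^2W$ only with $\Lambda^2V$, so $\gamma$ does not contribute.
\end{proof}

Next, consider a Riemannian submersion with horizontal space $\calH$. Its O'Neill tensor $A$ is a linear map on $\Lambda^2\calH$. By O'Neill's formula, if $q$ is a representative for the total space, then
\begin{equation}\label{ONeill}
\alpha\mapsto q(\alpha)+3|A\alpha|^2,\qquad\alpha\in\Lambda^2\calH,
\end{equation}
is a representative for the base. In particular, the base has strongly positive curvature at a point as soon as $q$ is positive definite on $\Lambda^2\calH$ (compare \cite{BM1}). This is a local statement, so it also holds for orbifold quotients.

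We now describe the Cheeger deformations \cite{C} that we need. Let $G$ be a compact Lie group with a bi-invariant metric, let $K,L\subset G$ be closed subgroups, and let $s,t>0$. Give $K\times G\times L$ the product metric, with the outer factors scaled by $1/s$ and $1/t$, and give $G$ the metric for which
\[
K\times G\times L\to G,\qquad (k,g,l)\mapsto k^{-1}gl^{-1}
\]
is a Riemannian submersion. Let $U\subset G\times L$ be a closed subgroup that acts almost freely on $G$ and whose left components commute with $K$. Then we get a metric on $G//U$. After left translation, the horizontal vectors of $K\times G\times L\to G//U$ at $(e,g,e)$ are
\begin{equation}\label{Horiz}
\bigl(-s(\Ad_gX)^\fk,\ X,\ -tX^\fl\bigr),\qquad X\in\calH_g,
\end{equation}
where superscripts denote orthogonal projections and
\[
\calH_g=\{X\in\fg\mid\langle X,\Ad_g^{-1}P-Q\rangle=0\text{ for all }(P,Q)\in\fu\}.
\]
We use \eqref{Horiz} to identify the tangent space of $G//U$ with $\calH_g$. Linear maps of $\fg$, including projections, are extended to $\Lambda^2\fg$ in the usual way, and $b:\Lambda^2\fg\to\fg$ denotes the Lie bracket.

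\begin{lem}\label{LemKer}
The curvature of $G//U$ has a smooth representative $q\geq0$ whose kernel at the image of $g$ is
\[
N_g=\{\alpha\in\Lambda^2\calH_g\mid b(\alpha)=b(\alpha^\fl)=b((\Ad_g\alpha)^\fk)=0\}.
\]
\end{lem}

\begin{proof}
The curvature of the group $K\times G\times L$ is represented by one quarter of the squared norm of its bracket. On $\Lambda^2\calH_g$ this form has kernel $N_g$. Define $q$ by \eqref{ONeill}. The vertical spaces are spanned by Killing fields $\xi$ that are sums of left- and right-invariant fields. For each summand $\xi'$ we have $\langle\nabla_X\xi',Y\rangle=\pm\frac12\langle\xi',[X,Y]\rangle$. Hence $A$ vanishes on $N_g$.
\end{proof}

Finally, suppose that $(G,L)$ is a symmetric pair, with $\fg=\fl\oplus\fp$. The $\fl$-component of $b(\gamma)$ is then $b(\gamma^\fl)+b(\gamma^\fp)$, and so
\begin{equation}\label{Symm}
b(\gamma)=b(\gamma^\fl)=0\quad\Longrightarrow\quad b(\gamma^\fp)=0.
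\end{equation}

\section{Proof of Theorem \ref{ThmCayley}}\label{SecCayley}

Let $G=F_4$, $L=Spin(9)$ and $H=Spin(8)$. We use the standard decomposition (see \cite{A})
\[
\fg=\fh\oplus V_1\oplus V_2\oplus V_3,\qquad\fl=\fh\oplus V_1,\qquad\fp=V_2\oplus V_3,
\]
where the $V_i$ are the three 8-dimensional representations of $H$. It has the following properties.

\begin{enumerate}
\item[(a)] Each $(\fh\oplus V_i,\fh)$ is isomorphic to $(\mathfrak{so}(9),\mathfrak{so}(8))$. Hence $b:\Lambda^2V_i\to\fh$ is an isomorphism, and for $X,Y\in V_i$ the element $[X,Y]$ annihilates the vectors of $V_i$ orthogonal to $X$ and $Y$.
\item[(b)] For distinct $i,j,k$, the bracket maps $V_i\otimes V_j$ to $V_k$ by octonion multiplication. We scale the metric so that $|[X,Y]|=|X||Y|$ for $X\in V_i$, $Y\in V_j$.
\item[(c)] With this scaling, $\OP^2=G/L$ has curvature in $[1,4]$ and diameter $\pi/2$. For a unit vector $E\in V_2$, the Jacobi operator $-\ad_E^2$ equals $4$ on $V_2\cap E^\perp$ and $1$ on $V_3$.
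\end{enumerate}

We apply the construction of Section \ref{SecPrelim} with $K=L$ and $U=\{e\}\times H$. This gives a $Spin(9)$-invariant metric $g_{s,t}$ on $W^{24}=G/H$, with $\calH_g=V_1\oplus\fp$ for all $g$. Replacing $H$ by $L$ gives a metric on $\OP^2$ for which $\pi:W^{24}\to\OP^2$ is a Riemannian submersion. As $s\to0$, the latter metric converges smoothly to the symmetric one. Let $o=eL\in\OP^2$, and let $S=\pi^{-1}(o)$.

\begin{prop}\label{PropAway}
If $g\notin L$, then $N_g$ is removable. In particular, $g_{s,t}$ has strongly positive curvature on $W^{24}\setminus S$.
\end{prop}

\begin{proof}
Write $g=l\exp(\theta E)$ with $l\in L$, $E\in\fp$ a unit vector, and $0<\theta\leq\pi/2$. The conditions defining $N_g$ do not depend on $l$, so we assume $l=e$. We remove $N_g$ in stages.

\begin{enumerate}
\item \emph{It suffices to remove $N'=N_g\cap\Lambda^2\fp$.}

Let $\alpha\in N_g$. Since $\alpha^\fl\in\Lambda^2V_1$ and $b(\alpha^\fl)=0$, property (a) gives $\alpha^\fl=0$. So $\alpha=\beta_1+\gamma$ with $\beta_1\in V_1\otimes\fp$ and $\gamma\in\Lambda^2\fp$. The $\fp$-component of $b(\alpha)=0$ reads $b(\beta_1)=0$. By (b), we have $|[X,Y]|=|X||Y|$ for $X\in V_1$ and $Y\in\fp$. Lemma \ref{LemComp} now gives a 4-form equal to $|\beta_1|^2$ on $N_g$, and its null space is $N'$.

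\item \emph{We may assume that $E\in V_2$.}

The definition of $N'$ involves only $\fl$, $\fp$ and $g$, and $\Ad(L)$ is transitive on the unit sphere of $\fp$. A 4-form on $\fp$ extends to $V_1\oplus\fp$ by projection.

\item \emph{Write $\alpha\in N'$ as $\alpha_2+\alpha_3+\beta$, with $\alpha_i\in\Lambda^2V_i$ and $\beta\in V_2\otimes V_3$. Then}
\[
b(\alpha_2)+b(\alpha_3)=0,\qquad b(\beta)=0,\qquad[b(\alpha_3),E]=0.
\]

The first two equations are the $\fh$- and $V_1$-components of $b(\alpha)=0$. For the third, let $DX=(\Ad_gX)^\fp$ for $X\in\fp$. By (c), the map $D$ equals $1$ on $E$, $\cos2\theta$ on $V_2\cap E^\perp$, and $\cos\theta$ on $V_3$. Applying \eqref{Symm} to $\Ad_g\alpha$ gives $b(D\alpha)=0$, whose $\fh$-component is
\[
b(D\alpha_2)+\cos^2\theta\;b(\alpha_3)=0.
\]
Together with the first equation and (a), this yields $D\alpha_2=\cos^2\theta\;\alpha_2$. On the vectors $E\wedge v$ with $v\in V_2$, the map $D$ acts by $\cos2\theta=\cos^2\theta-\sin^2\theta\neq\cos^2\theta$. Therefore $\alpha_2\in\Lambda^2(V_2\cap E^\perp)$. By (a), $b(\alpha_2)$ annihilates $E$, and hence so does $b(\alpha_3)$.

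\item \emph{Some 4-form equals $4|\alpha_3|^2$ on $N'$.}

For $X\in V_3$, the map $\ad_X$ is skew on $V_1\oplus V_2$, and by (b) its square there is $-|X|^2$. If $X,Y\in V_3$ are orthonormal, then $\ad_X$ and $\ad_Y$ anticommute on $V_1\oplus V_2$, so $|[[X,Y],E]|=2|[X,[Y,E]]|=2$. It follows that
\[
\gamma\mapsto4|\gamma|^2-|[b(\gamma),E]|^2
\]
vanishes on the decomposable vectors of $\Lambda^2V_3$. It is therefore a 4-form on $V_3$. We extend it by projection and apply step 3.

\item \emph{The null space of this form in $N'$ is removable.}

If $\alpha_3=0$, then $\alpha_2=0$ by step 3 and (a). So $\alpha=\beta$ with $b(\beta)=0$, and Lemma \ref{LemComp} gives a 4-form equal to $|\beta|^2$ on these vectors.\qedhere
\end{enumerate}
\end{proof}

It remains to deal with the fiber $S$.

\begin{proof}[Proof of Theorem \ref{ThmCayley}]
Choose a smooth $Spin(9)$-invariant function on $\OP^2$ with a non-degenerate minimum at $o$, and let $u$ be its pullback to $W^{24}$. We claim that $e^{-2\delta u}g_{s,t}$ has strongly positive curvature for all small $\delta>0$.

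Let $q$ be the representative from Lemma \ref{LemKer}. By the formula for a conformal change, the new metric has a representative
\begin{equation}\label{Conf}
e^{-2\delta u}\bigl(q+\delta p+\delta^2p'\bigr),
\end{equation}
where $p,p'$ are smooth and independent of $\delta$. In an orthonormal basis of eigenvectors of $\Hess u$, with eigenvalues $\lambda_i$, we have
\[
p(\alpha)=\sum_{i<j}(\lambda_i+\lambda_j)\,\alpha_{ij}^2 .
\]

We first show that at each point $x$ there is a 4-form $\omega_x$ with $p+\omega_x$ positive definite on $\ker q$. If $x\notin S$, we take a large multiple of the form given by Proposition \ref{PropAway}. If $x=gH\in S$, then $\Hess u$ is positive semi-definite with kernel $T_xS$. So $p\geq0$, with kernel $\Lambda^2T_xS$. Since $g\in L$, the vector \eqref{Horiz} projects to the left translate of $X+(s+t)X^\fl$, and hence $T_xS$ corresponds to $V_1$. By (a), $N_g\cap\Lambda^2V_1=0$. So we can take $\omega_x=0$.

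By \eqref{Finsler}, $q+\delta_x(p+\omega_x)>0$ at $x$ for some $\delta_x>0$. Extend $\omega_x$ smoothly. The inequality persists near $x$, and since $q\geq0$ it also persists there when $\delta_x$ is decreased. By compactness and a partition of unity, we find a smooth 4-form $\omega$ and constants $\delta_0,c>0$ with $q+\delta_0(p+\omega)\geq c\,|\cdot|^2$ on all of $W^{24}$. For $0<\delta\leq\delta_0$, using $q\geq0$ once more, we get
\[
q+\delta(p+\omega)+\delta^2p'\ \geq\ \frac{c\,\delta}{\delta_0}\,|\cdot|^2+\delta^2p' .
\]
This is positive definite for small $\delta$, which in view of \eqref{Conf} proves the claim.

Since $u$ is a pullback, $\pi$ is still a Riemannian submersion onto the conformally changed metric on $\OP^2$. By \eqref{ONeill}, that metric has strongly positive curvature as well. Taking first $s$ and then $\delta$ small gives the last assertion.
\end{proof}

\begin{rmk}
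In \cite{Y} the exceptional set is a flat totally geodesic torus, and the zero-curvature planes are tangent to it. Such a torus rules out a first order improvement like the one above, see \cite{St}. Here the kernel $N_g$ contains no non-zero 2-vector tangent to $S$, and this is why the conformal change succeeds.
\end{rmk}

\section{Eschenburg and Bazaikin Spaces}\label{SecBiq}

We treat both families at once. Let $G=SU(n+1)$ and $L=U(n)$, where either $n=2$ and $H=\{e\}$, or $n=4$ and $H=Sp(2)$. Let $T\subset G\times L$ be a torus of dimension at most 2 that commutes with $\{e\}\times H$, and suppose that $U=(\{e\}\times H)\cdot T$ acts almost freely. With $K=\{e\}$, Section \ref{SecPrelim} gives the metric of Theorem \ref{ThmBiq}. This is the metric used to obtain positive curvature on these spaces, see \cite{E,Z}.

We identify $\fp$ with $\C^n$, and we identify $\fl$ with $\fu(n)$ through its action on $\fp$. Then
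\[
\fm=\fh^\perp=\fq\oplus\fp,\qquad\fq=i\calS,
\]
where $\calS$ is the space of Hermitian $2\times2$ matrices over $\C$ if $n=2$, and over $\mathbb{H}$ if $n=4$. In the second case we view its elements as complex Hermitian $4\times4$ matrices that commute with the quaternionic structure. Let $Z=iI\in\fq$, which is central in $\fl$. We need two facts about the traceless elements of $\calS$. Their squares are scalar, and the bracket is injective on the second exterior power of the space that they span. The latter holds because $SU(2)=S^3$ and $SU(4)/Sp(2)=S^5$ have constant curvature.

\begin{proof}[Proof of Theorem \ref{ThmBiq}]
Suppose that $\sec>0$ at the image of $g$. The space $\calH_g$ has codimension at most 2 in $\fm$. We show in a series of steps that $N_g$ is removable. The second step is a pointwise version of the passage from a torus quotient to a circle quotient in \cite{Y}.

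\begin{enumerate}
\item \emph{The space $\calS_0=\{h\in\calS\mid ih\in\calH_g\}$ contains no non-zero singular matrix.}

If $h$ were one, then $\ker h\oplus\R Z\subset\fp\oplus\fq$ would have real dimension at least 3. It would thus contain a non-zero $Y\in\calH_g$. Since $[ih,Y]=[ih,Y^\fl]=0$, Lemma \ref{LemKer} shows that $ih$ and $Y$ span a plane of zero curvature.

\item \emph{There are a positive definite $\Theta\in\calS$ and a linear form $\lambda$ on $\fm$ such that $\lambda(\calH_g)=0$ and $\lambda(ih)=\tr(\Theta h)$ for $h\in\calS$.}

We have $\dim\calS_0\geq2$, and a plane through a definite matrix contains a non-zero singular one. So by step 1, $\calS_0$ meets the cone of positive semi-definite matrices only at $0$. By separation, some positive definite $\Theta$ is orthogonal to $\calS_0$. The resulting linear form on $\fq$ vanishes on $\fq\cap\calH_g$, so it extends as required.

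\item \emph{It suffices to remove $N'=\{\alpha\in\Lambda^2(\ker\lambda)\mid b(\alpha)=b(\alpha^\fl)=0,\ \alpha^\fp=0\}$.}

By \eqref{Symm}, every $\alpha\in N_g$ satisfies $b(\alpha^\fp)=0$. The curvature formula for $\mathbb{CP}^n$ says that $c\,|[X,Y]|^2=|X\wedge Y|^2+3\kappa(X,Y)^2$ on $\fp$, where $\kappa$ is the K\"ahler form and $c>0$. Hence $|\gamma|^2+3\kappa(\gamma)^2-c\,|b(\gamma)|^2$ is a 4-form on $\fp$. Its pullback is at least $|\alpha^\fp|^2$ on $N_g$, so its null space in $N_g$ lies in $N'$.

\item \emph{The space $N'$ is removable.}

Since $\lambda(Z)\neq0$, we have $\ker\lambda=\fq_0\oplus\tilde\fp$, where $\fq_0=\fq\cap\ker\lambda$ and $\tilde\fp$ consists of the vectors $\tilde v=v-\frac{\lambda(v)}{\lambda(Z)}Z$, $v\in\fp$. Any $\alpha\in N'$ has the form
\[
\alpha=\alpha_0+\sum_a ih_a\wedge\tilde v_a,\qquad\alpha_0\in\Lambda^2\fq_0,\quad ih_a\in\fq_0 .
\]
As $Z$ is central in $\fl$, we have $0=b(\alpha^\fl)=b(\alpha_0)$. Taking the traceless part is injective on $\fq_0$ and does not change brackets, so $\alpha_0=0$. The $\fp$-component of $b(\alpha)=0$ then gives $\sum h_av_a=0$.

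For $ih\in\fq_0$, the matrix $\hat h=\Theta^{1/2}h\Theta^{1/2}$ is traceless. Hence $\hat h^2=\|h\|^2I$ for a Euclidean norm $\|\cdot\|$ on $\fq_0$. Put $\|\tilde v\|=|\Theta^{-1/2}v|$ and $\mu(ih\otimes\tilde v)=\Theta^{1/2}hv$. Then
\[
|\mu(ih\otimes\tilde v)|=|\hat h\,\Theta^{-1/2}v|=\|h\|\,\|\tilde v\| .
\]
We have shown that $N'\subset\ker\mu\subset\fq_0\otimes\tilde\fp$, so Lemma \ref{LemComp} applies.\qedhere
\end{enumerate}
\end{proof}

\section{Star Spheres}\label{SecStar}

\subsection{The Quotient}

Let $\rho:S^3\to SO(V)$ be a representation with $n=\dim V\geq3$, and let $\beta:S(V)\to S^3$ be a smooth map with $\beta(\rho(q)y)=q\beta(y)q^{-1}$. Write $S^n$ in polar coordinates $(t,y)\in[0,\ell]\times S(V)$. Let $P\to S^n$ be the principal $S^3$-bundle obtained from the trivial bundles over $\{t<\ell\}$ and $\{t>0\}$ by identifying $(t,y,w)$ with $(t,y,\beta(y)w)$. The principal action multiplies $w$ on the right. It commutes with the free action
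\[
q\star(t,y,w)=(t,\rho(q)y,qw).
\]
The quotient $P/\star$ is the twisted sphere with attaching map $y\mapsto\rho(\beta(y))^{-1}y$, and is called a star sphere \cite{Sp,GG}. Every homotopy 7-sphere is of this form \cite{DPR}, and exotic star spheres exist in the other dimensions listed in Theorem \ref{ThmStar} by \cite[Theorem A]{GG}. So only the first sentence of that theorem needs proof.

We use the $\star$-invariant metrics
\[
dt^2+F(t)^2g_{S(V)}+r(t)^2|\vartheta|^2,\qquad r=\eps\,e^{\eps^2\varphi(t)},
\]
on $P$, where $\vartheta$ is a $\star$-invariant connection and $S^3$ has curvature 1. The idea of combining a small, concavely warped fiber on one disk with a doubly warped metric on the other is due to He, Liu and Yau \cite{HLY}. We carry out the estimates on all of $\Lambda^2$, and choose the profiles so that no gluing is needed.

We will take $F=\sin(\ell-t)$ for $t\geq\ell-\pi/2$. The set $\mathcal{C}=\{t\geq\ell-\pi/4\}$ is then a fixed ball in the unit sphere. The product connections of the two trivializations are both $\star$-invariant. We interpolate between them with a cutoff function of $\ell-t$, so that $\vartheta$ is the product connection outside $\mathcal{C}$. Its restriction to $\mathcal{C}$ is fixed from now on.

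\subsection{Curvature}

\begin{lem}\label{LemCap}
There is $\Lambda>0$ with the following property. If $\varphi=\Lambda\cos(\ell-t)+\mathrm{const}$ on $\mathcal{C}$, then $P$ has strongly positive curvature over $\mathcal{C}$ for all small $\eps$.
\end{lem}

\begin{proof}
Let $e^i$ be an orthonormal coframe of the base, with connection forms $\bar\omega_{ij}$. Put $e^a=r\vartheta^a$ and $\psi=\log r$, and write
\[
d\vartheta^a=-\tfrac12c_{abc}\,\vartheta^b\wedge\vartheta^c+\tfrac12\Omega^a_{ij}\,e^i\wedge e^j .
\]
The connection forms of $P$ are
\[
\omega_{ij}=\bar\omega_{ij}-\tfrac r2\Omega^a_{ij}e^a,\qquad
\omega_{ai}=\tfrac r2\Omega^a_{ij}e^j+\psi_ie^a,\qquad
\omega_{ab}=-\tfrac1{2r}c_{abc}e^c .
\]
We have $\psi=\log\eps+\eps^2\varphi$. For fixed $\varphi$ and $\eps\to0$, the second structure equation gives, uniformly on $\mathcal{C}$,
\begin{align*}
R_{ijkl}&=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+o(1),&
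R_{ijka}&=\eps B_{ijka}+o(\eps),\\
R_{abcd}&=\eps^{-2}(1+o(1))(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),&
R_{ijab}&=O(1),\\
R_{iajb}&=\tau_{ijab}+\eps^2\bigl(-\varphi_{ij}\delta_{ab}+B'_{iajb}\bigr)+o(\eps^2),&
R_{iabc}&=o(1).
\end{align*}
Here $\varphi_{ij}$ is the Hessian, $B$ is linear in $\nabla\Omega$, $B'$ is quadratic in $\Omega$, and $\tau_{ijab}$ is a constant multiple of $c_{abc}\Omega^c_{ij}$. None of $B,B',\tau$ depends on $\varphi$ or $\eps$.

Since $\tau$ is skew in $i,j$ and in $a,b$, it can be removed from $R_{iajb}$ by adding a 4-form. This changes only one other block, namely $R_{ijab}$, which stays $O(1)$. Let $q_\eps$ be the resulting representative. Write a 2-vector as $\alpha=\alpha_h+\eps^{-1}\alpha_m+\eps\alpha_v$, where the three terms are its base, mixed and fiber components. On $\mathcal{C}$ we have $-\Hess\varphi\geq\Lambda/\sqrt2$. Hence, as a quadratic form in $(\alpha_h,\alpha_m,\alpha_v)$, the form $q_\eps$ converges uniformly to a form that is at least
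\[
|\alpha_h|^2+\bigl(\Lambda/\sqrt2-C\bigr)|\alpha_m|^2+|\alpha_v|^2-C|\alpha_h||\alpha_m| ,
\]
where $C$ depends only on $B$ and $B'$. This is positive definite for large $\Lambda$.
\end{proof}

Outside $\mathcal{C}$ we only obtain positivity on the $\star$-horizontal space. Choose $c$ with $|d\rho(\xi)y|\leq c|\xi|$ for all $y\in S(V)$ and $\xi\in\operatorname{Im}\mathbb{H}$, and write $f_+=\max(f,0)$.

\begin{lem}\label{LemWarp}
Suppose that on $[0,\ell-\pi/4]$, including the limiting values at $t=0$,
\begin{equation}\label{Ineq}
-\frac{F''}{F}>c^2F^2(\varphi'')_+,\qquad\frac{1-F'^2}{F^2}>2c^2F\,(F'\varphi')_+ .
\end{equation}
Then for all small $\eps$, the quotient $P/\star$ has strongly positive curvature over this interval.
\end{lem}

\begin{proof}
Here $P$ is a doubly warped product. Let $\mathcal{Y}$ and $\mathcal{W}$ be the tangent spaces of $S(V)$ and $S^3$. The curvature operator is diagonal, with the following eigenvalues:
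\[
\begin{array}{|c|c|c|c|c|}
\hline
\partial_t\wedge\mathcal{Y}&\Lambda^2\mathcal{Y}&\partial_t\wedge\mathcal{W}&\mathcal{Y}\otimes\mathcal{W}&\Lambda^2\mathcal{W}\\\hline
-F''/F&(1-F'^2)/F^2&-r''/r&-F'r'/(Fr)&(1-r'^2)/r^2\\\hline
\end{array}
\]
The $\star$-action field of $\xi$ has a $\mathcal{Y}$-component of length at most $cF|\xi|$ and a $\mathcal{W}$-component of length $r|\xi|$. So the horizontal space is spanned by $\partial_t$ and the graph of a linear map $\mathcal{Y}\to\mathcal{W}$ of norm at most $cF/r$. A horizontal 2-vector $\alpha$ is therefore determined by its components $\alpha_1\in\partial_t\wedge\mathcal{Y}$ and $\alpha_2\in\Lambda^2\mathcal{Y}$. Its components in $\partial_t\wedge\mathcal{W}$ and $\mathcal{Y}\otimes\mathcal{W}$ have norms at most $(cF/r)|\alpha_1|$ and $\sqrt2\,(cF/r)|\alpha_2|$.

For small $\eps$ we have $|r'|<1$. The curvature operator evaluated on $\alpha$ is then at least
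\[
\Bigl(-\frac{F''}{F}-c^2F^2\Bigl(\frac{r''}{r^3}\Bigr)_+\Bigr)|\alpha_1|^2+\Bigl(\frac{1-F'^2}{F^2}-2c^2F\Bigl(\frac{F'r'}{r^3}\Bigr)_+\Bigr)|\alpha_2|^2 .
\]
As $\eps\to0$, we have $r'/r^3\to\varphi'$ and $r''/r^3\to\varphi''$ uniformly, so both coefficients are positive by \eqref{Ineq}. At $t=0$ the horizontal space is the tangent space of the base, whose curvature there is a positive constant. Now apply \eqref{ONeill}.
\end{proof}

\subsection{The Profiles}

\begin{proof}[Proof of Theorem \ref{ThmStar}]
Take $\Lambda$ from Lemma \ref{LemCap}, and choose $0<\eta<1/2$ with $1-\eta^2>2c^2\Lambda\eta$. Fix a smooth non-decreasing function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For small $\delta>0$, put $t_1=\delta\arccos\eta>\delta$, and define
\[
F=\delta\sin(t/\delta),\qquad\varphi'=\Lambda\,\chi(t/\delta)\qquad\text{on }[0,t_1].
\]
On this interval the left sides of \eqref{Ineq} equal $\delta^{-2}$, and the right sides are $O(\delta)$. We fix $\delta<1$ so small that \eqref{Ineq} holds.

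We have $F'(t_1)=\eta$. Extend $F$ smoothly with $F''<0$, so that it reaches the value $1$ with $F'=0$ at some time $t_2$, and equals $\cos(t-t_2)$ on $[t_2,\ell]$, where $\ell=t_2+\pi/2$. This is possible because we are free to choose $t_2$. Extend $\varphi'$ smoothly as a non-increasing function on $[t_1,\ell]$ that equals $\Lambda\sin(\ell-t)$ for $t\geq\ell-\pi/4$. The resulting metric on $P$ is smooth.

On $[t_1,\ell-\pi/4]$ we have $\varphi''\leq0$ and $F''<0$, which gives the first inequality of \eqref{Ineq}. On $[t_1,t_2]$, the second follows from $F\leq1$, $0\leq F'\leq\eta$, $0\leq\varphi'\leq\Lambda$ and the choice of $\eta$. For $t\geq t_2$ its left side is $1$ and its right side is $0$. So Lemmas \ref{LemCap} and \ref{LemWarp} both apply for small $\eps$. Together with \eqref{ONeill}, they show that $P/\star$ has strongly positive curvature.
\end{proof}

\end{document}
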